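\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Pee}{\mathscr{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\Hol}{\operatorname{Hol}^\circ}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\p}{_{(1)}}
\newcommand{\pp}{_{(2)}}
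\newcommand{\ppp}{_{(3)}}

\title{Homotopy of Arbitrary Curves\\ and the Charges of the Kitaev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two curves create the same states from the vacuum in the Hopf algebraic Kitaev model on an oriented closed polyhedral map. The curves may intersect themselves and need not be ribbons. A homotopy which avoids the vertex and the face of the target site changes the states only by a power of the Drinfeld element, the exponent being an Euler characteristic. Together with two evident relations at the target, these are the only coincidences valid for all finite-dimensional C$^*$-Hopf algebras on a finite map. For closed proper ribbons the complete invariant is the free homotopy class. The same method shows that on every infinite planar map the superselection sectors with finitely many excitations correspond bijectively to the irreducible representations of the Drinfeld double.
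\end{abstract}

\section{Introduction}

Ribbon operators create the anyons of Kitaev's quantum double model \cite{Kitaev}, and the states they create are insensitive to deformations of the ribbon. For finite groups this is worked out in \cite{BMD,CM}. The model exists for every finite-dimensional C$^*$-Hopf algebra $H$ \cite{BMCA}. In this generality its state spaces are those of Turaev--Viro theory \cite{BK}, it is related to Hopf algebra gauge theory \cite{Meu,MW}, and its ribbon operators and moving excitations have been studied in \cite{CCY,Voss}. Szlach\'anyi \cite{Sz} attaches a holonomy to every curve on the dual of the double $\D(\Sigma)^*$ of an oriented closed polyhedral map (OCPM) $\Sigma$. His theorem on topological invariance \cite[Theorem 9.2]{Sz} says that two proper ribbons of the same left/right type act alike on the vacuum if one is obtained from the other by certain elementary moves, every intermediate curve being again a proper ribbon. He leaves open how this relation compares with ordinary homotopy, and whether the charges of the model exist as superselection sectors for general $H$ and general planar $\Sigma$.

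Here we remove the hypotheses of that theorem and prove a converse. The tool is to read the holonomy as a unitary which carries a test charge along the curve. It intertwines each single constraint of the Hamiltonian, once the test charge is counted in the constraints of the site it occupies. This can be checked one arrow at a time, so the shape of the curve plays no role. A lasso around a cell $c$ then acts as $u^{\pm1}$, where $u$ is the Drinfeld element and the sign alternates with the dimension of $c$. Homotopic curves therefore create the same states up to $u^k$, where $k$ is the Euler characteristic swept out, provided the homotopy does not cross the excitation at the end of the curve. The appearance of a twist is what one expects from \cite{BK,MW}. That there are no further relations is shown by testing with Kac's bicrossproducts, for which the model becomes a classical system of branched coverings.

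The superselection sectors have been classified by Bols and Vadnerkar for finite groups on the triangular lattice \cite{BV}, see also \cite{BHNV}, and by Bols and Kj\ae r for Levin--Wen models on the square lattice \cite{BKj}. The latter work covers the category $\operatorname{Rep}H$, but for another spin system and one fixed lattice. We obtain the classification, with the fusion rules, in Kitaev's model itself for every $H$ and every planar OCPM, without periodicity or bounds on the degrees. We do not treat the braiding of the sectors.

Section~\ref{s:model} fixes the notation and Section~\ref{s:transport} contains the local computation. Topological invariance is Theorem~\ref{t:inv}. It also shows that proper ribbon-homotopy on the plane is finer than was expected in \cite{Sz} (Example~\ref{x:spiral}). The converse is Theorem~\ref{t:conv}, and closed ribbons are the subject of Theorem~\ref{t:closed}; these two concern finite maps. The sectors are classified in Theorem~\ref{t:sectors}.

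\section{The model and its holonomy}\label{s:model}

We use the conventions of \cite{Sz}. An OCPM $\Sigma=\Sigma^0\sqcup\Sigma^1\sqcup\Sigma^2$ is a locally finite cell decomposition of an oriented surface $[\Sigma]$ without boundary. Every vertex and every face meets at least two edges, and no cell is repeated around a vertex or a face. All our maps are connected. An arrow (directed edge) $a$ has a source $v(a)$, an edge $e(a)$, a left face $f(a)$ and a reverse $\bar a$. The permutation $T_0$ turns $a$ counterclockwise around $v(a)$, and $T_2$ advances it along the boundary of $f(a)$, so that $T_0T_2a=\bar a$. The sites are the pairs $s(a)=\langle v(a),f(a)\rangle$. We write $c\in s$ if $c$ is one of the two members of $s$.

The complex $\D(\Sigma)^*$ is another decomposition of $[\Sigma]$. Its vertices are the sites, and its arrows are
\[
a_0^+\colon s(T_0^{-1}a)\to s(a),\qquad a_2^+\colon s(a)\to s(T_2a)
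\]
together with their reverses $a_0^-$, $a_2^-$. It has one face for each cell $c\in\Sigma$, said to be of type $\dim c$. The letter $c$ also denotes the centre of this face. The faces $v(a)$, $e(a)$, $f(a)$ are bounded by
\[
\alpha_a=\bigl((T_0a)_0^+,(T_0^2a)_0^+,\dots,a_0^+\bigr),\quad
\beta_a=\bigl(a_0^+,a_2^+,\bar a_0^+,\bar a_2^+\bigr),\quad
\gamma_a=\bigl(a_2^+,(T_2a)_2^+,\dots,(T_2^{-1}a)_2^+\bigr).
\]
Here $\alpha_a$ and $\gamma_a$ run counterclockwise and $\beta_a$ runs clockwise. A \emph{curve} is any walk on $\D(\Sigma)^*$, composed from left to right (an opcurve in \cite{Sz}). Two curves are equal \emph{as paths} if they differ by backtracking. A \emph{left ribbon} uses only arrows $a_0^-$ and $a_2^+$, and a \emph{right ribbon} only arrows $a_0^+$ and $a_2^-$. A ribbon is \emph{proper} if it visits no site twice, except that it may be closed. Every simple path in the graph of $\Sigma$ is accompanied by a proper left ribbon, which passes through the corners on its left side.

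Let $H$ be a finite-dimensional C$^*$-Hopf algebra, so $S^2=\id$. Let $i\in H$ and $\iota\in H^*$ be the Haar integrals. They are cocommutative and $\iota(i)=1/\dim H$. Let $\{x_j\}$, $\{\xi_j\}$ be dual bases, with summation over $j$ understood. The double $\D=\D(H)$ is generated by $H$ and $H^*$ subject to
\begin{equation}\label{double}
h\psi=\psi\pp h\pp\cdot\psi\ppp(h\p)\,\psi\p(Sh\ppp).
\end{equation}
Its coproduct $\Delta$ extends that of $H$ and the opposite of that of $H^*$, and $R=x_j\ot\xi_j$ satisfies $R\Delta=\Delta^{\rm op}R$. The Drinfeld element
\[
u=\xi_jS(x_j)=x_jS(\xi_j)
\]
is a central unitary. (The two expressions are $u$ and its antipode. Both are central and they have the same trace in every representation, so they agree.) For $H=\CC\ZZ_n$ it has order $n$.

The algebra $\M$ is the algebraic tensor product of the algebras $\M_e=\End H$, $e\in\Sigma^1$. If $e=\{a,\bar a\}$, then $\M_e$ is generated by
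\[
P_a(h)x=hx,\quad Q_a(\varphi)x=x\p\varphi(x\pp),\quad P_{\bar a}(h)x=xS(h),\quad Q_{\bar a}(\varphi)x=\varphi(Sx\p)x\pp .
\]
Conjugation by $S$ exchanges the roles of $a$ and $\bar a$. For every arrow $a$ we have $[P_a,P_{\bar a}]=0=[Q_a,Q_{\bar a}]$ and
\begin{align}
Q_a(\varphi)P_a(h)&=\varphi\p(h\pp)\,P_a(h\p)Q_a(\varphi\pp),\label{E1}\\
P_{\bar a}(h)Q_a(\varphi)&=\varphi\pp(h\p)\,Q_a(\varphi\p)P_{\bar a}(h\pp).\label{E2}
\end{align}
Write $(\mu*\nu)(h)=\mu(h\p)\nu(h\pp)$, using the coproduct of $H$ or of $H^*$, and put
\[
G_a=P_{T_0a}*P_{T_0^2a}*\dots*P_a,\qquad F_a=Q_a*Q_{T_2a}*\dots*Q_{T_2^{-1}a}.
\]
For $s=s(a)$ the formula $\mathbf D_s(\psi h)=F_a(\psi)G_a(h)$ defines a $*$-homomorphism $\D\to\M$ \cite[Lemma 3.1]{Sz}. The \emph{constraints} are the commuting projections $C_{v(a)}=G_a(i)$ and $C_{f(a)}=F_a(\iota)$, usually called $A_v$ and $B_f$. For finite $E\subseteq\Sigma$, let $C_E$ be the product of the constraints of the vertices and faces in $E$. Given a $*$-representation of $\M$ and any $F\subseteq\Sigma$, let $\Pee(F)$ be the space of vectors fixed by the constraints in $F$. The vacua form the space $\Pee=\Pee(\Sigma)$.

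For finite $\Sigma$ we use the representation on $\Hil=H^{\ot\Sigma^1}$. Then $\Pee\neq0$. Indeed, $1\ot\dots\ot1$ is fixed by all $C_f$, and the functional $\eps\ot\dots\ot\eps$, which does not vanish on it, is invariant under all $C_v$.

The holonomy of a curve $\rho=(d_1,\dots,d_n)$ is the unitary $U_\rho=U_{d_1}\cdots U_{d_n}\in\M\ot\D$, where
\[
U_{a_0^+}=X_a:=P_a(x_j)\ot\xi_j,\qquad U_{a_2^+}=Y_a:=Q_a(\xi_j)\ot x_j,\qquad U_{a_l^-}=U_{a_l^+}^{-1}.
\]
It depends only on the path. Its \emph{entries} $\Hol_\rho(\Phi)=(\id\ot\Phi)(U_\rho)$, $\Phi\in\D^*$, are the opholonomies of \cite{Sz}. The entries of two arrows commute unless the arrows are equal, opposite, or adjacent sides of one type 1 face. In particular the entries of different arrows of a proper ribbon commute \cite[Proposition 6.2]{Sz}. By \cite[Proposition 6.5]{Sz},
\begin{equation}\label{loops}
U_{\alpha_a}=G_a(x_j)\ot\xi_j,\qquad U_{\beta_a}=1\ot u,\qquad U_{\gamma_a}=F_a(\xi_j)\ot x_j .
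\end{equation}

\section{Transport of constraints}\label{s:transport}

We regard the factor $\D$ of $\M\ot\D$ as acting on a test charge. Let $\tc$ denote the inclusions $h\mapsto1\ot h$ and $\varphi\mapsto1\ot\varphi$.

\begin{defi}
For a site $s=s(a)$ and $c\in\Sigma^0\cup\Sigma^2$, define the projection $C_c^s\in\M\ot\D$ by
\[
C^s_{v(a)}=(G_a*\tc)(i),\qquad C^s_{f(a)}=(F_a*\tc)(\iota),\qquad C_c^s=C_c\ot1\quad\text{if }c\notin s .
\]
\end{defi}

The factors in these convolution products commute with one another and the integrals are cocommutative, so only the cyclic order of the factors matters. Thus $C_c^s$ is obtained from $C_c$ by inserting $\tc$ at the corner $s$, whenever $s$ is a corner of $c$.

\begin{lem}\label{l:transport}
For every curve $\rho\colon s\to s'$ and every $c\in\Sigma^0\cup\Sigma^2$ we have $U_\rho\,C_c^{s'}=C_c^{s}\,U_\rho$.
\end{lem}

\begin{proof}
It suffices to treat $\rho=(a_2^+)$ and $\rho=(a_0^+)$. We have the following identities of functions on $H$ or $H^*$:
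\begin{align*}
Y_a\,P_a&=(P_a*\tc)\,Y_a, & X_a\,(\tc*Q_a)&=Q_a\,X_a,\\
Y_a\,(\tc*P_{\bar a})&=P_{\bar a}\,Y_a, & X_a\,Q_{\bar a}&=(Q_{\bar a}*\tc)\,X_a,\\
Y_a\,(Q_a*\tc)&=(\tc*Q_a)\,Y_a, & X_a\,(P_a*\tc)&=(\tc*P_a)\,X_a,\\
Y_a\,Q_{\bar a}&=Q_{\bar a}\,Y_a, & X_a\,P_{\bar a}&=P_{\bar a}\,X_a .
\end{align*}
The first row is \eqref{E1} with one of the arguments summed over dual bases. For instance, $Q_a(\xi_j)P_a(h)\ot x_j=P_a(h\p)Q_a(\xi_j)\ot h\pp x_j$. The second row follows in the same way from \eqref{E2}, applied to $a$ and to $\bar a$. The third row is $R\Delta=\Delta^{\rm op}R$, because $X_a=(P_a\ot\id)(R)$ and $Y_a=(Q_a\ot\id)(R_{21})$. The last row is clear.

Let $\rho=(a_2^+)$, so that $s=s(a)$ and $s'=s(T_2a)$. In the cyclic word of $v(a)$, the corner $s$ comes just after $P_a$. In the word of $v(\bar a)$, the corner $s'$ comes just before $P_{\bar a}$. In the word of $f(a)$, the corner $s'$ comes just after $Q_a$ and the corner $s$ just before it. All remaining factors belong to other edges and commute with $Y_a$. So the left column gives the claim for $c=v(a),v(\bar a),f(a),f(\bar a)$, in this order.

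Let $\rho=(a_0^+)$, so that $s=s(T_0^{-1}a)=s(T_2\bar a)$ and $s'=s(a)$. Now $s'$ comes just before $Q_a$ in the word of $f(a)$, and $s$ comes just after $Q_{\bar a}$ in the word of $f(\bar a)$. In the word of $v(a)$, the corner $s'$ follows $P_a$ and $s$ precedes it. So the right column gives the claim for $c=f(a),f(\bar a),v(a),v(\bar a)$. Any other $c$ belongs to neither site, and $C_c$ does not act on $e(a)$.
\end{proof}

Applied to $\alpha_a$ and $\gamma_a$, the lemma gives the following familiar fact.

\begin{cor}\label{c:comm}
$\mathbf D_s(\D)$ commutes with $C_c$ for all $c\notin s$.
\end{cor}

\begin{defi}
A \emph{$c$-lasso} at $s$, for $c\in\Sigma$, is a closed curve $\vartheta=\sigma\lambda^{\pm1}\sigma^{-1}\colon s\to s$, where $\lambda$ runs once counterclockwise around the face $c$ and $\sigma$ is arbitrary. Its \emph{weight} is $|\vartheta|=\pm(-1)^{\dim c}$.
\end{defi}

\begin{lem}\label{l:lasso}
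Let $\vartheta$ be a $c$-lasso at $s$. If $c$ is an edge, then $U_\vartheta=1\ot u^{|\vartheta|}$. Otherwise $U_\vartheta C_c^s=(1\ot u^{|\vartheta|})C_c^s$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{loops}, since $u$ is central. Let $s'=s(a)$ and $c=v(a)$. The identity $hi\p\ot i\pp=i\p\ot S(h)i\pp$ gives
\[
U_{\alpha_a}C_c^{s'}=G_a(x_ji\p)\ot\xi_ji\pp=G_a(i\p)\ot\xi_jS(x_j)i\pp=(1\ot u)C_c^{s'} .
\]
In the same way $U_{\gamma_a}C_{f(a)}^{s'}=(1\ot x_jS(\xi_j))C_{f(a)}^{s'}$. Now conjugate with $U_\sigma$, where $\sigma\colon s\to s'$, and use Lemma~\ref{l:transport}.
\end{proof}

\section{Homotopy and ground states}

\begin{defi}\label{d:htp}
Let $F\subseteq\Sigma$, and let $\rho,\rho'\colon s_0\to s_1$ be curves with $s_1=s(b)=\langle v_1,f_1\rangle$. An \emph{$F$-homotopy} from $\rho$ to $\rho'$ is an equality of paths
\begin{equation}\label{htp}
\rho=\rho'\,\vartheta_N\cdots\vartheta_1\,\zeta
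\end{equation}
with the following properties. Each $\vartheta_l$ is a lasso at $s_1$ around a cell in $(F\cup\Sigma^1)\setminus\{v_1,f_1\}$. The curve $\zeta$ is a word in $\alpha_b^{\pm1}$ and $\gamma_b^{\pm1}$, where $\alpha_b$ may occur only if $v_1\in F$ and $\gamma_b$ only if $f_1\in F$. The \emph{Euler number} of the $F$-homotopy is $\sum_l|\vartheta_l|$.
\end{defi}

The Euler number counts the vertices, minus the edges, plus the faces swept out, with their multiplicities. The lassos generate the kernel of the map from closed paths to the fundamental group of a punctured surface. In particular, a $\Sigma$-homotopy from $\rho$ to $\rho'$ exists if and only if
\begin{equation}\label{K}
[\rho'^{-1}\rho]\in K:=\langle\alpha_b,\gamma_b\rangle\subseteq\pi_1\bigl([\Sigma]\setminus\{v_1,f_1\},s_1\bigr).
\end{equation}
As usual, $(X\rightharpoonup\Phi)(Y)=\Phi(YX)$ for $X,Y\in\D$ and $\Phi\in\D^*$.

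\begin{thm}[topological invariance]\label{t:inv}
Let $\Sigma$ be any OCPM and let $\rho,\rho'$ be any curves related by an $F$-homotopy of Euler number $k$. Then, in every $*$-representation of $\M$,
\begin{equation}\label{inv}
\Hol_\rho(\Phi)\,\Omega=\Hol_{\rho'}(u^k\rightharpoonup\Phi)\,\Omega\qquad\text{for all }\Phi\in\D^*,\ \Omega\in\Pee(F).
\end{equation}
\end{thm}

\begin{proof}
Let $w\in\D$. If $v_1\in F$, then $G_b(h)\Omega=\eps(h)\Omega$, so $U_{\alpha_b}$ fixes $\Omega\ot w$ by \eqref{loops}. The same holds for $U_{\gamma_b}$ if $f_1\in F$. Hence $U_\zeta$ fixes $\Omega\ot w$. For a vertex or face $c\in F\setminus\{v_1,f_1\}$, the projection $C_c^{s_1}=C_c\ot1$ fixes $\Omega\ot w$. So Lemma~\ref{l:lasso} gives $U_{\vartheta_l}(\Omega\ot w)=\Omega\ot u^{|\vartheta_l|}w$ for all $l$ and $w$. Therefore $U_\rho(\Omega\ot1)=U_{\rho'}(\Omega\ot u^k)$, and we apply $\id\ot\Phi$.
\end{proof}

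\begin{rmk}
This contains \cite[Theorem 9.2]{Sz}. The $\kappa$- and $\lambda$-moves used there push the ribbon across a pair consisting of an edge and a vertex or face $c$, so they have Euler number $0$. All sites of $c$ are inner points of one of the two proper ribbons involved, so $c\notin s_1$. The remaining moves delete a loop $\alpha_a^{\pm1}$ or $\gamma_a^{\pm1}$. A proper ribbon containing such a loop is equal to it, and this case is covered by $\zeta$. The statement on closed ribbons follows by adding the circular move \eqref{circ} below.
\end{rmk}

\begin{cor}\label{c:plane}
Let $[\Sigma]$ be a plane or a sphere. Then any two curves $\rho,\rho'\colon s_0\to s_1$ satisfy \eqref{inv} with $F=\Sigma$ for some $k$. On the plane, if $n_c$ is the winding number of $\rho'^{-1}\rho$ around $c$, then
\[
k=\sum_{c\in\Sigma\setminus\{v_1,f_1\}}(-1)^{\dim c}\,n_c .
\]
\end{cor}

\begin{proof}
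In \eqref{K} the subgroup $K$ is the whole group. On the plane, the signed number of $c$-lassos in \eqref{htp} is $n_c$.
\end{proof}

\begin{exa}\label{x:spiral}
On the square lattice, let $\rho'$ be the left ribbon along the straight path from $(0,0)$ to $(3,0)$. Let $\rho$ be the left ribbon along the simple path with corners
\[
(0,0),\ (1,0),\ (1,1),\ (-1,1),\ (-1,-1),\ (2,-1),\ (2,0),\ (3,0).
\]
These are proper ribbons with the same ends. The loop $\rho'^{-1}\rho$ winds once around $2$ vertices, $6$ edges and $5$ faces, so $k=1$. In the toric code the two fermionic ribbon operators thus differ by a sign on the vacuum. Since proper ribbon-homotopies have Euler number $0$, none of them joins $\rho$ to $\rho'$. Hence the proper ribbon-homotopy classes on the plane are not determined by the endpoints, contrary to the expectation at the end of \cite[Section 9]{Sz}.
\end{exa}

\section{Bicrossproducts and the converse}\label{s:conv}

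In this section $\Sigma$ is finite. We want to show that Definition~\ref{d:htp} lists all relations. This has to be a statement about all $H$ together, since for a single $H$ the element $u$ may have finite order. For doubles of finite groups, mapping classes are known to act by permutations \cite{FF}. We need a lattice version of this fact in which both the vertex and the face of a site can carry monodromy.

Let $\G=\G_0\G_2$ be a finite group with subgroups such that $\G_0\cap\G_2=1$. A \emph{square} is a quadruple
\[
x=(p,q,\bar p,\bar q)\in\G_0\times\G_2\times\G_0\times\G_2\qquad\text{with}\quad pq\bar p\bar q=1 .
\]
Any two adjacent labels can be chosen freely and determine the square. The squares form a basis of Kac's bicrossproduct C$^*$-Hopf algebra $H$ \cite{Kac}; see \cite{AN} for this description. With $\delta(g)=\delta_{g,1}$, its product and antipode are
\[
yx=\delta(\bar p_yp_x)\,(p_y,\;q_yq_x,\;\bar p_x,\;\bar q_x\bar q_y),\qquad S(p,q,\bar p,\bar q)=(\bar p,\bar q,p,q).
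\]
The coproduct of $x$ is the sum of all $x'\ot x''$ with
\[
p=p'p'',\qquad q=q'',\qquad \bar p=\bar p''\bar p',\qquad \bar q=\bar q',\qquad q'\bar q''=1 .
\]
The integrals are $i=|\G_2|^{-1}\sum_q(1,q,1,q^{-1})$ and $\iota(x)=|\G_0|^{-1}\delta(q)$.

A basis vector of $\Hil$ assigns a square $x_a$ to each arrow $a$, with $x_{\bar a}=Sx_a$. We write the four labels of $x_a$ on the four arrows of $\beta_a$. The basis then consists of the \emph{labellings} $x$ which put elements of $\G_0$ on the arrows $a_0^+$ and elements of $\G_2$ on the arrows $a_2^+$, and have product $1$ around each type 1 face. A labelling is \emph{flat} if the product is $1$ around every face.

\begin{lem}\label{l:flat}
Every vacuum vector is a combination of flat labellings, and every flat labelling occurs in some vacuum vector. Every homomorphism $\pi_1([\Sigma],s)\to\G$ is the monodromy of a flat labelling.
\end{lem}

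\begin{proof}
By the formulas above, each $C_c$ has nonnegative matrix elements and its range consists of combinations of labellings flat at $c$. If $x$ is flat at $c$, then $x$ occurs in $C_cx$. For a vertex this comes from the term $q=1$ of $i$, and for a face from the terms with $x_a''=(1,q,1,q^{-1})$. So a flat $x$ occurs in $C_\Sigma x$.

Given a homomorphism, take a principal $\G$-covering of $[\Sigma]$ with this monodromy relative to a point over $s$. Choose a $\G_0$-orbit of sheets over each type 0 face and a $\G_2$-orbit over each type 2 face, taking those through the given point for the two faces of $s$. Over each site the two orbits have exactly one common point. Parallel transport relative to these points is the required labelling.
\end{proof}

For the test charge, let $V$ have the basis $\G_0\times\G_2$. For a square $h=(p,q,\bar p,\bar q)$ and for $\psi\in H^*$ put
\begin{equation}\label{V}
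h\cdot(m,n)=\delta(\bar pm)\,(p,\;qn\bar q),\qquad
\psi\cdot(m,n)=\sum_{y:\,q_y=n}\psi(y)\,\bigl(\bar p_y^{-1}mp_y^{-1},\;\bar q_y^{-1}\bigr).
\end{equation}
These are actions of $H$ and $H^*$, directly from the product and the coproduct. Write $\psi\cdot w=w_{[0]}\psi(w_{[1]})$. Then \eqref{double} is equivalent to
\[
h\p w_{[0]}\ot h\pp w_{[1]}=(h\pp w)_{[0]}\ot(h\pp w)_{[1]}h\p .
\]
Take $w=(m,n)$, and let $h'\ot h''$ and $y$ denote the summation variables. On the left, only the term with $\bar p_y=m\bar p$ and $\bar p''=p_y^{-1}$ survives. On the right, only the term with $\bar p''=m^{-1}$ and $\bar p_y=p'^{-1}$ survives. Both terms equal $(pp_z^{-1},\bar q_z^{-1}\bar q)\ot z$, where $z$ is the square with $q_z=qn$ and $\bar p_z=m\bar p$. So $V$ is a $\D$-module.

Let $[\Sigma]^\times$ be $[\Sigma]$ punctured at all vertices and faces of $\Sigma$. To a basis vector $\Xi=x\ot(m,n)$ and a site $s=s(a)$ we associate a principal $\G$-covering $L_s(\Xi)$ of $[\Sigma]^\times\setminus\{s\}$, as follows. Split $s$ into a point $s^R$, which keeps the arrows $a_0^+$ and $a_2^+$, and a point $s^L$, which keeps $(T_0a)_0^+$ and $(T_2^{-1}a)_2^+$. Join them by an arrow $s^R\to s^L$ labelled $m$, bordering $v(a)$, and by an arrow $s^L\to s^R$ labelled $n$, bordering $f(a)$. Put the puncture $s$ inside this bigon. The labels then define the covering.

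\begin{lem}\label{l:push}
Let $\rho\colon s\to s'$ be a curve. There is an isotopy $\phi_t$ of $[\Sigma]$, starting at the identity and fixing all vertices and faces of $\Sigma$, which drags $s'$ along a path homotopic to $\rho^{-1}$ in $[\Sigma]^\times$, with the following property. For every $\G=\G_0\G_2$, the operator $U_\rho$ permutes the basis of $\Hil\ot V$, and $L_s(U_\rho\Xi)\cong(\phi_1)_*L_{s'}(\Xi)$.
\end{lem}

\begin{proof}
It suffices to treat $a_2^+$ and $a_0^+$. Let $x_a=(p,q,\bar p,\bar q)$. By \eqref{V},
\begin{align*}
Y_a\bigl(x_a\ot(m,n)\bigr)&=(pp_y^{-1},\,\bar q_y^{-1},\,m\bar p,\,\bar q)\ot(p_y,\,qn\bar q_y),&&\text{where } q_y=q,\ \bar p_y=m^{-1},\\
X_a\bigl(x_a\ot(m,n)\bigr)&=(p_y,\,nq,\,\bar p,\,\bar q\bar q_y)\ot(pmp_y^{-1},\,\bar q_y^{-1}),&&\text{where } q_y=n,\ \bar p_y=p^{-1}.
\end{align*}
So these invertible operators permute the basis. Now slide the puncture from a corner of the face $e(a)$ to its centre. This merges the bigon with that face. The resulting covering is described by labels on the unsplit graph, and only the four sides of $e(a)$ are changed. They carry
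\[
(pm,\,nq,\,\bar p,\,\bar q),\qquad(p,\,qn,\,m\bar p,\,\bar q),\qquad(mp,\,q,\,\bar p,\,\bar qn)
\]
if the corner is $s(a)$, $s(T_2a)$, $s(T_0^{-1}a)$, respectively. By the two formulas, $\Xi$ at $s(T_2a)$ and $Y_a\Xi$ at $s(a)$ give the same merged labels. So do $\Xi$ at $s(a)$ and $X_a\Xi$ at $s(T_0^{-1}a)$. Hence the holonomy of an arrow slides the puncture from its target to the centre of $e(a)$, and from there to its source.
\end{proof}

For a site $s=\langle v,f\rangle$, let $I_s$ be the arc from $v$ through $s$ to $f$ inside the two faces. Let $\BB$ be a closed disc neighbourhood of $I_s$. The group $K$ of \eqref{K}, formed at $s$, is the image of $\pi_1(\BB\setminus\{v,f\},s)$. By van Kampen's theorem,
\begin{equation}\label{Pi}
\Pi:=\pi_1\bigl([\Sigma]\setminus\{v,f,s\}\bigr)/\langle\!\langle\partial\BB\rangle\!\rangle\;\cong\;\pi_1([\Sigma])*\langle\mu\rangle*\langle\nu\rangle ,
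\end{equation}
where $\mu$ and $\nu$ are loops in $\BB$ around $v$ and $f$. The last step of the next proof is in the spirit of \cite{KLS}.

\begin{lem}\label{l:top}
Let $[\Sigma]$ have positive genus. Let $\phi_t$ be an isotopy from the identity which fixes $v$ and $f$, with $\phi_1(s)=s$. If $\phi_1^{-1}(\partial\BB)$ is trivial in $\Pi$, then the loop $t\mapsto\phi_t(s)$ lies in $K$.
\end{lem}

\begin{proof}
Put $\ell=\phi_1^{-1}(\partial\BB)$ in minimal position with $\partial\BB$ in the complement of the three points, and suppose that they meet. Then $\ell$ consists of arcs lying alternately inside and outside $\BB$. There are no bigons, so each inner arc separates one of the three points from the other two. It is therefore nontrivial in $\langle\mu\rangle*\langle\nu\rangle$. Each outer arc becomes a simple loop in $[\Sigma]/\BB\cong[\Sigma]$. If this loop were contractible, it would bound a disc, and we would have a bigon. So $\ell$ is a cyclically reduced word of positive length in the free product \eqref{Pi}, which is a contradiction.

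Thus $\ell$ misses $\partial\BB$. Both curves bound discs containing the three points. These discs are nested, as $[\Sigma]$ is not a sphere. We can therefore prolong the isotopy, keeping the three points fixed, until $\phi_1(\BB)=\BB$. Then $\phi_1$ preserves $K$. It acts on $\pi_1([\Sigma]\setminus\{v,f\},s)$ as conjugation by our loop, so the loop normalizes $K$. This fundamental group is the amalgam of $\pi_1([\Sigma]\setminus\operatorname{int}\BB)$ and $K$ over $\langle\partial\BB\rangle$. Being free of rank $2$, the group $K$ fixes no edge of the Bass--Serre tree. So it fixes exactly one vertex and is its own normalizer.
\end{proof}

\begin{thm}\label{t:conv}
Let $\Sigma$ be finite, let $\rho,\rho'\colon s_0\to s_1$ be any curves and let $k\in\ZZ$. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\Hol_\rho(\Phi)\Omega=\Hol_{\rho'}(u^k\rightharpoonup\Phi)\Omega$ for every finite-dimensional C$^*$-Hopf algebra $H$ and all $\Phi\in\D(H)^*$, $\Omega\in\Pee$;
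\item[$(ii)$] there is a $\Sigma$-homotopy from $\rho$ to $\rho'$ of Euler number $k$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{t:inv}, $(ii)$ implies $(i)$. Assume $(i)$. Appending type 1 loops to $\rho'$ reduces us to $k=0$. Put $\sigma=\rho'^{-1}\rho$ and $s=s_1=\langle v,f\rangle$. Then $U_\sigma$ fixes $\Omega\ot w$ for every vacuum $\Omega$ and every vector $w$ of any $\D$-module. We claim that $[\sigma]\in K$. On the sphere there is nothing to prove, so let the genus be positive. Let $\phi_t$ be the isotopy of Lemma~\ref{l:push} for $\sigma$.

In the split graph, take $\BB$ to be the union of the bigon and the faces $v$ and $f$. For a flat labelling $x$, the covering $L_s(x\ot(m,n))$ extends over all punctures except $v,f,s$, and its monodromy along $\partial\BB$ is trivial. It therefore defines a homomorphism $\theta\colon\Pi\to\G$. This is the monodromy of $x$ on $\pi_1([\Sigma])$, and $\theta(\mu)=m$, $\theta(\nu)=n$. By Lemma~\ref{l:flat}, every $\theta$ with $\theta(\mu)\in\G_0$ and $\theta(\nu)\in\G_2$ arises in this way. Moreover $x$ occurs in some vacuum vector, and $U_\sigma$ permutes the basis. Hence $U_\sigma(x\ot(m,n))=x'\ot(m,n)$ with $x'$ flat. The covering of this vector is again trivial along $\partial\BB$. By Lemma~\ref{l:push}, every such $\theta$ kills the element $g=\phi_1^{-1}(\partial\BB)$ of $\Pi$, which is defined up to conjugacy.

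Suppose $g\ne1$. Free products of residually finite groups are residually finite, so there is a homomorphism $\theta_0$ from $\Pi$ to a finite group $N$ with $\theta_0(g)\neq1$. Let $\G$ be the symmetric group of the set $N\times\ZZ_2$, which consists of two copies of $N$. Let $\G_0=N\times\ZZ_2$ act by left translations, and let $\G_2$ be the stabilizer of a point of the second copy. Then $\G=\G_0\G_2$ and $\G_0\cap\G_2=1$. Let $\pi_1([\Sigma])$ and $\mu$ act through $\theta_0$ on both copies. Let $\nu$ act through $\theta_0$ on the first copy and trivially on the second. This defines a homomorphism $\theta$ with $\theta(\mu)\in\G_0$, $\theta(\nu)\in\G_2$ and $\theta(g)\ne1$, a contradiction.

So $g=1$, and $[\sigma]\in K$ by Lemma~\ref{l:top}. By \eqref{K} there is a $\Sigma$-homotopy from $\rho$ to $\rho'$, of some Euler number $k'$. Since $\Pee\neq0$, Theorem~\ref{t:inv} gives $u^{k'}=1$ for every $H$. Taking $H=\CC\ZZ_n$ for all $n$, we get $k'=0$.
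\end{proof}

\begin{rmk}
In positive genus, homotopy on the unpunctured surface does not suffice, even up to powers of $u$. If $\sigma\colon s_1\to s_1$ is not contractible, then the contractible curve $\sigma\gamma_b\sigma^{-1}$ does not lie in $K$. Indeed, the elements of $K\cap\sigma K\sigma^{-1}$ fix an edge of the Bass--Serre tree, so they are homologous to zero in $[\Sigma]\setminus\{v_1,f_1\}$, whereas $\gamma_b$ is not.
\end{rmk}

\section{Closed ribbons}

Let $\Sigma$ still be finite. From now on $\Psi\in\D^*$ denotes a cocommutative element, that is, a trace on $\D$. If the entries of an arrow $d$ commute with those of all arrows of $\sigma$, and $(d)\sigma$ is closed, then
\begin{equation}\label{circ}
\Hol_{(d)\sigma}(\Psi)=\Hol_{\sigma(d)}(\Psi).
\end{equation}
For a closed proper ribbon $\rho$, the operator $\Hol_\rho(\Psi)$ preserves $\Pee$ \cite[Corollary 9.3]{Sz}. Such an operator leaves no excitation behind, and accordingly the punctures disappear from the result.

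\begin{thm}\label{t:closed}
Let $\rho$ and $\rho'$ be non-empty closed proper ribbons, left or right and not necessarily of the same type. Then $\Hol_\rho(\Psi)$ and $\Hol_{\rho'}(\Psi)$ agree on $\Pee$ for all $H$ and all traces $\Psi$ if and only if $\rho$ and $\rho'$ are freely homotopic in $[\Sigma]$.
\end{thm}

\begin{proof}
Assume that the operators agree. Take $H=\CC\G$, which is the case $\G_0=1$ of Section~\ref{s:conv}. Let $\Psi$ be the character of a $\G$-module on which $\varphi\in H^*$ acts as $\varphi(1)$. Then $\Hol_\rho(\Psi)$ multiplies a labelling by the character of its monodromy along $\rho$. By Lemma~\ref{l:flat}, the classes of $\rho$ and $\rho'$ are conjugate in every finite quotient of $\pi_1([\Sigma])$. Surface groups are conjugacy separable \cite{Stebe}, so the ribbons are freely homotopic.

For the other direction, put $W_\sigma(\Psi)=C_\Sigma\Hol_\sigma(\Psi)C_\Sigma$ for any closed curve $\sigma$. Write $\sigma\equiv\sigma'$ if there is one integer $k$ such that $W_\sigma(\Psi)=W_{\sigma'}(u^k\rightharpoonup\Psi)$ for all $H$ and $\Psi$. The holonomies of $\alpha_b$ and $\gamma_b$ are absorbed by $C_\Sigma\ot1$ on either side. So, by Theorem~\ref{t:inv}, the $\equiv$-class of a curve based at $s=\langle v,f\rangle$ depends only on its double coset $K[\sigma]K$ in $\pi_1([\Sigma]\setminus\{v,f\},s)$. This defines an $\equiv$-class for every loop at $s$ in the twice punctured surface.

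Call an oriented simple closed curve $\ell\subset[\Sigma]$ \emph{marked at} $s$ if it meets the arc $I_s$ only in $s$ and crosses it there. A ribbon never turns around a type 1 face, so a closed proper ribbon is marked at its base point.

\emph{Step 1. If $\ell$ and $\ell'$ are marked at $s$ and are equal in $\pi_1([\Sigma],s)$, then $\ell\equiv\ell'$.}
If they are contractible, each bounds a disc containing exactly one half of $I_s$, so both lie in $K$. Otherwise they are related by an ambient isotopy fixing $s$ \cite[Theorem 4.1]{Epstein}. Choose $\BB$ so thin that it meets each curve in a single arc. By uniqueness of disc neighbourhoods of a point, the isotopy can be chosen to preserve $\BB$. The parts of $\ell$ and $\ell'$ outside $\BB$ are then homotopic with their ends sliding on $\partial\BB$. Hence $[\ell']\in K[\ell]K$.

\emph{Step 2. If $\ell$ is marked at $s$ and $d\colon s\to s'$ is an arrow, then there is an $\ell'\equiv\ell$ which is marked at $s'$ and equals $d^{-1}\ell d$ in $\pi_1([\Sigma],s')$.}
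The arcs $I_s$ and $I_{s'}$ are two sides of an embedded triangle $T$ containing $d$. Its third side is an edge of $\Sigma$ or of the dual map. A thin triangle with side $I_s$ meets $\ell$ in one short arc. Expanding it to $T$ by an isotopy which fixes $I_s$, we arrange that $\ell\cap T=d$. Now $\ell$ is also marked at $s'$, and we let $\ell'$ be this curve based at $s'$.

Apart from the points $s$ and $s'$, the triangle meets the graph of $\D(\Sigma)^*$ only in $d$ and in the two sides adjacent to $d$ of its type 1 face. These three open edges and the four open faces bordering them form an open disc. The rest of $\ell$ can be pushed out of this disc without meeting $T$, and then onto the graph. It becomes a curve whose entries commute with those of $d$. So $\ell\equiv\ell'$ by \eqref{circ}.

\emph{Step 3.} If $\rho$ and $\rho'$ are freely homotopic, then $\rho'$ is homotopic to $\sigma^{-1}\rho\sigma$, relative to the base point, for some curve $\sigma$. Applying Step 2 along $\sigma$ and then Step 1, we obtain $\rho\equiv\rho'$ with some exponent $k$.

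It remains to show that $k=0$. For $H=\CC\ZZ_n$, the characters of $\D$ are the pairs $(g,\theta)$ consisting of a group element and a group character, and their value on $u$ is $\theta(g)^{-1}$. On a proper ribbon, $\Hol(g,\theta)$ is the product of the unitaries $\Hol(g,1)$ and $\Hol(1,\theta)$, which preserve $\Pee$. The characters $(g,1)$ and $(1,\theta)$ take the value $1$ on $u$, so each factor acts on $\Pee$ in the same way for $\rho$ and for $\rho'$. Then so does the product. Hence $\theta(g)^k=1$ for all $g$, $\theta$ and $n$, that is, $k=0$.
\end{proof}

\section{Excited states}

We now turn to the superselection sectors. The first lemma holds on any map and moves the excitations of one site to another. Operators of this kind, built from holonomies and Haar integrals, were introduced in \cite{Voss}.

\begin{lem}\label{l:sweep}
Let $\Xi\ne0$ be a vector in $\Pee(F)$ and let $\sigma\colon s\to t$ be a curve. The algebra generated by $\mathbf D_t(\D)$ and the entries of $U_\sigma$ contains an operator $N$ with $0\neq N\Xi\in\Pee((F\cup t)\setminus s)$.
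\end{lem}

\begin{proof}
Let $I$ be the Haar integral of $\D$, and put $\Xi'=\mathbf D_t(I\p)\Xi\ot I\pp$. This vector is nonzero, because $I\p\Phi(I\pp)=1$ for some $\Phi\in\D^*$. It is fixed by $C_c^t$ for $c\in t$, since $iI=\iota I=I$. It is fixed by $C_c^t$ for $c\in F\setminus t$, by Corollary~\ref{c:comm}. By Lemma~\ref{l:transport}, $U_\sigma\Xi'$ is fixed by $C_c^s$ for all vertices and faces $c\in F\cup t$. Any nonzero component of $U_\sigma\Xi'$ with respect to a basis of $\D$ is a vector $N\Xi$ as required.
\end{proof}

\begin{lem}\label{l:sphere}
If $[\Sigma]$ is a sphere, then $\Pee(\Sigma\setminus s)=\Pee$ for every site $s$, and this space has dimension~$1$.
\end{lem}

\begin{proof}
Let $\tau$ be the normalized trace. The map $h\ot\varphi\mapsto P_a(h)Q_a(\varphi)$ is a bijection onto $\M_{e(a)}$. The functional $P_a(h)Q_a(\varphi)\mapsto\iota(h)\varphi(i)$ is normalized, and it is tracial by \eqref{E1} and the invariance of the integrals. So it equals $\tau$. Applying this to $H^{\rm cop}$, we also get $\tau(P_a(h)Q_{\bar a}(\varphi))=\iota(h)\varphi(i)$.

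We claim that $\tau(C_E)=(\dim H)^{-|E|}$ whenever $E\subseteq\Sigma^0\cup\Sigma^2$ is disjoint from some site. Let $E\neq\varnothing$. By connectedness, some type 1 face $e$ has one corner which is disjoint from $E$ and another which is not. So $E$ contains at most one vertex of $e$ and at most one face of $e$, and at least one of these cells. No other factor of $C_E$ acts on $e$. We have $\iota(i\p)i\pp=1/\dim H$ and $\iota\p(i)\iota\pp=\eps/\dim H$. Hence the partial trace over $e$ replaces each of these one or two constraints by $1/\dim H$, and the claim follows by induction.

By Euler's formula there are $|\Sigma^1|$ vertices and faces outside $s$. So $C_{\Sigma\setminus s}$ has rank $1$. Its range contains $\Pee\ne0$.
\end{proof}

For the rest of the paper $\Sigma$ is an infinite OCPM and $[\Sigma]$ is a plane. Representations are unital $*$-representations of $\M$, or equivalently of its C$^*$-closure. The next lemma is a form of local topological order, cf.\ \cite{JNPW}, in which one site is left unconstrained.

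\begin{lem}\label{l:disc}
For every $M\in\M$ and every site $s$ there are arbitrarily large finite sets $E\subset\Sigma$ with $C_E\ne0$ and $C_{E\setminus s}\,M\,C_E\in\CC\,C_E$.
\end{lem}

\begin{proof}
Every compact set lies in the interior of a subcomplex $Z$ which is a closed disc. To see this, take the faces which meet a large disc. Their edges form a finite $2$-connected plane graph, and its outer face is bounded by a cycle. Choose $Z$ so that the vertex of $s$ and both ends of every edge on which $M$ acts are interior. Adding one face $f_\infty$ turns $Z$ into a spherical OCPM. Let $\Hil_Z$ be its Hilbert space and $\Omega_Z$ its vacuum. Let $E$ consist of the faces and the interior vertices of $Z$. Their constraints are the same in both maps.

Let $\mathcal B$ be the $*$-algebra generated by the $Q_a(H^*)$ with $f(a)=f_\infty$ and the $\mathbf D_t(\D)$ with $f_\infty\in t$. It commutes with $M$. It also commutes with $C_c$ for $c\in E$, by Corollary~\ref{c:comm} and $[Q_a,Q_{\bar a}]=0$. Take any nonzero vector in $C_E\Hil_Z$. Applying Lemma~\ref{l:sweep} along curves on the boundary of $f_\infty$, we can move all its excitations to one site by operators in $\mathcal B$. By Lemma~\ref{l:sphere}, the result is a nonzero multiple of $\Omega_Z$. So every nonzero $\mathcal B$-submodule of $C_E\Hil_Z$ contains $\Omega_Z$. Since $\mathcal B$ is a $*$-algebra, $C_E\Hil_Z=\mathcal B\Omega_Z$.

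The constraints of the sphere which are not in $E$ belong to $\mathcal B$. Hence $C_{E\setminus s}M\Omega_Z$ satisfies all constraints outside $s$, and it equals $\lambda\Omega_Z$ for some $\lambda\in\CC$. Then $C_{E\setminus s}MB\Omega_Z=\lambda B\Omega_Z$ for all $B\in\mathcal B$.
\end{proof}

\begin{pro}\label{p:vac}
There is exactly one state $\omega_0$ with $\omega_0(C_c)=1$ for all $c$, and it is pure. In its GNS representation $(\pi_0,\Hil_0,\Omega_0)$ we have $\Pee(\Sigma\setminus s)=\CC\Omega_0$ for every site $s$.
\end{pro}

\begin{proof}
Existence follows from $C_E\ne0$ by weak$^*$ compactness. The value of such a state on $M$ must be the scalar of Lemma~\ref{l:disc}, which proves uniqueness. These states form a face of the state space, so $\omega_0$ is pure. If $\Xi\in\Pee(\Sigma\setminus s)$, then $(\Xi,M\Omega_0)=(\Xi,C_{E\setminus s}MC_E\Omega_0)=\omega_0(M)(\Xi,\Omega_0)$. So $\Xi\perp\Omega_0$ implies $\Xi=0$.
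\end{proof}

A \emph{ray} is the left ribbon $\rho$ along an infinite simple path of $\Sigma$. Rays exist by K\"onig's lemma. Let $s$ be the source of $\rho$, let $\rho_n$ be its initial pieces, and let $|\rho|$ be the set of edges on which their holonomies act. Following the construction of amplimorphisms in \cite{SV,Naa}, put
\[
\chi(M)=U_{\rho_n}(M\ot1)U_{\rho_n}^{\dagger}\in\M\ot\D .
\]
This is independent of $n$ for large $n$, and it defines a unital $*$-homomorphism. By Lemma~\ref{l:transport},
\begin{equation}\label{chiC}
\chi(C_c)=C_c^s\qquad\text{for all }c\in\Sigma^0\cup\Sigma^2.
\end{equation}
The identity $(\id\ot\Delta)(U)=U_{12}U_{13}$ holds for $U=Y_a$ and $U=X_a^{-1}$. It extends to $U_{\rho_n}$, because $\rho_n$ is proper. Therefore $(\chi\ot\id)\chi=(\id\ot\Delta)\chi$, and clearly $(\id\ot\eps)\chi=\id$.

For a representation $\pi$ and a finite-dimensional $*$-representation $V$ of $\D$, let $\pi\times V$ be the representation of $\M$ on $\Hil_\pi\ot V$ obtained through $\chi$. Then $(\pi\times V)\times W=\pi\times(V\ot W)$. A module map $T$ gives an intertwiner $1\ot T$. The evaluation and coevaluation maps of the conjugate module $\bar V$ thus give
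\begin{equation}\label{frob}
\Hom(\pi'\times V,\pi)\cong\Hom(\pi',\pi\times\bar V).
\end{equation}
We put $\pi_V=\pi_0\times V$.

\begin{defi}
A representation is \emph{finitely excited} if the union of the spaces $\Pee(\Sigma\setminus E)$, for $E$ finite, is dense. It is \emph{localized in} $\Lambda\subseteq\Sigma^1$ if, on the algebra $\M_{\Lambda^c}$ of the edges outside $\Lambda$, it is equivalent to a subrepresentation of a multiple of $\pi_0$.
\end{defi}

\begin{thm}\label{t:sectors}
Let $\Sigma$ be any infinite planar OCPM and $H$ any finite-dimensional C$^*$-Hopf algebra.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\Hom(\pi_V,\pi_W)=1\ot\Hom_\D(V,W)$ and $\pi_V\times W=\pi_{V\ot W}$. Up to unitary equivalence, $\pi_V$ does not depend on the ray.
\item[$(ii)$] A representation is finitely excited if and only if it is a direct sum of representations $\pi_V$. So the irreducible finitely excited representations are classified by the irreducible representations of $\D(H)$.
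\item[$(iii)$] A finitely excited representation is localized in $|\rho|$ for every ray $\rho$. Conversely, let $\pi$ be localized in each of two sets $\Lambda_1$, $\Lambda_2$, and suppose that only finitely many vertices and faces are incident with both. Then $\pi$ is finitely excited.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{p:vac}, the intertwiners from $\pi_0$ to any representation correspond bijectively to its vacuum vectors. So \eqref{frob} and \eqref{chiC} give
\begin{equation}\label{mult}
\Hom(\pi_V,\pi)\cong\bigl\{\Xi\in\Hil_\pi\ot\bar V\mid C_c^s\,\Xi=\Xi\text{ for all }c\bigr\}
=\bigl(\Pee_\pi(\Sigma\setminus s)\ot\bar V\bigr)^{\D}.
\end{equation}
Here $\Pee_\pi(\Sigma\setminus s)$ is a $\D$-module through $\mathbf D_s$, by Corollary~\ref{c:comm}. The last equality holds because the two projections $C_c^s$ with $c\in s$ are the actions of $i$ and $\iota$ on the tensor product.

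$(i)$ By \eqref{frob}, $\Hom(\pi_V,\pi_W)$ is isomorphic to the space of vacua of $\pi_0\times(W\ot\bar V)$. As in \eqref{mult}, and by Proposition~\ref{p:vac}, this space is $\Omega_0\ot(W\ot\bar V)^\D$. It has the dimension of $\Hom_\D(V,W)$, so the injective map $T\mapsto1\ot T$ is onto. In particular $\pi_V$ is irreducible if $V$ is. The middle term of \eqref{mult} depends on the ray only through $s$. By Lemma~\ref{l:transport}, the spaces for two sites are mapped onto each other by a holonomy. So for irreducible $V$ there is a nonzero intertwiner between the representations $\pi_V$ of any two rays.

$(ii)$ The vectors $M\Omega_0\ot w$, with $M\in\M$ and $w\in V$, span a dense subspace of $\Hil_0\ot V$. Each is fixed by all but finitely many $C_c^s$. So $\pi_V$ is finitely excited, and so are direct sums of such representations. Conversely, let $\pi\neq0$ be finitely excited. Finitely many applications of Lemma~\ref{l:sweep} show that $\Pee_\pi(\Sigma\setminus s)\ne0$. This module contains an irreducible $V$, and then $\pi$ contains $\pi_V$ by \eqref{mult}. The orthogonal complement of a subrepresentation is again finitely excited, so Zorn's lemma completes the proof.

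$(iii)$ We have $\chi(M)=M\ot1$ outside $|\rho|$, so the first claim follows from $(ii)$. For the second we use the argument of \cite{BV}. Choose finite sets $E_n$ increasing to $\Sigma$. For $j=1,2$, let $p_{j,n}$ be the infimum of the constraints of the cells which lie outside $E_n$ and are not incident with $\Lambda_j$. In $\pi_0$ these projections belong to $\pi_0(\M_{\Lambda_j^c})''$. They increase to $1$, since each vector $M\Omega_0$ is eventually fixed. By localization in $\Lambda_j$, they increase to $1$ in $\pi$ as well. Hence $p_{1,n}p_{2,n}$ increases to $1$ in $\pi$. For large $n$ its range is $\Pee_\pi(\Sigma\setminus E_n)$.
\end{proof}

When $\Sigma$ is drawn in the Euclidean plane, this recovers the usual selection criterion. For a cone $\Lambda$ we use the same letter for the set of edges contained in it.

\begin{cor}
Let $\Sigma$ be a locally finite decomposition of the Euclidean plane into cells of bounded diameter. An irreducible representation is unitarily equivalent to $\pi_0$ on $\M_{\Lambda^c}$ for every cone $\Lambda$ if and only if it is equivalent to $\pi_V$ for an irreducible $\D(H)$-module $V$. This $V$ is unique up to isomorphism.
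\end{cor}

\begin{proof}
Only finitely many cells meet both of two narrow cones pointing in opposite directions. So the criterion implies that the representation is finitely excited, and Theorem~\ref{t:sectors} applies.

Conversely, every cone $\Lambda$ contains $|\rho|$ for some ray $\rho$. So on $\M_{\Lambda^c}$ the representation $\pi_V$ is a finite multiple of $\pi_0$. Since $\pi_0$ is irreducible, $\pi_0(\M_{\Lambda^c})'$ is a factor, and it suffices to show that this factor is infinite when $\dim H>1$. Choose infinitely many pairwise non-adjacent vertices $v_j$ all of whose edges lie in $\Lambda$. A normal tracial state on the factor would take the value $(\dim H)^{-n}$ on $C_{v_1}\cdots C_{v_n}$. It would then vanish on the infimum of these projections. That infimum fixes $\Omega_0$, so this contradicts the faithfulness of the trace.
\end{proof}

\end{document}
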